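\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Bl}{\mathrm{Bl}}

\begin{document}

\title{Hilbert schemes of cubic scrolls as wall-crossings in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we find all the walls on a path of Bridgeland stability conditions on $\PP^n$ leading from an empty moduli space to the Hilbert scheme of cubic scrolls of codimension two. The component of scrolls is a smooth blow-up of a quiver moduli space. It meets exactly one other component, which is also smooth, and the intersection is transversal. The case $n=3$ is Xia's theorem on twisted cubics.
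\end{abstract}

\maketitle

\section{Introduction}

In this paper, we extend the wall-crossing description of the Hilbert scheme of twisted cubics to complex projective spaces of any dimension $n\geq3$. By a cubic scroll we mean the degeneracy locus of a general $3\times2$ matrix of linear forms on $\PP^n$. It is a twisted cubic, a cubic surface scroll, the Segre threefold $\PP^1\times\PP^2$, or a cone over the latter. Its ideal sheaf has class
\[v=3[\cO(-2)]-2[\cO(-3)].\]
For $n=3$, Xia \cite{Xia16} described the moduli spaces of class $v$ along a path that crosses three walls. We show that his first two wall-crossings have the same shape in every dimension, while the third becomes the first of a long, explicit sequence.

Let $\Sigma$ be the set of pairs $(P_W,P_Y)$ of Hilbert polynomials of possibly empty subschemes $W\subset\PP^n$ and $Y\subset\PP^{n-1}$, of dimension at most $n-3$, such that
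\begin{equation}\label{sigma}
P_W(t)+P_Y(t-2)=\binom{t+n-3}{n-3}.
\end{equation}
This set is finite, and we put $N=|\Sigma|+1$. We have $N=3,5,13,133$ for $n=3,4,5,6$, and $N\geq(5/3)^{2^{n-4}}$ in general (Proposition \ref{count}).

\medskip
\noindent\textbf{Main Theorem.} (See also Theorems \ref{walls}, \ref{first}, \ref{second} and \ref{third}) \emph{For every $n\geq3$, some path $\gamma$ in $\mathrm{Stab}(\PP^n)$ crosses exactly $N$ walls for $v$ and has the following moduli spaces in its successive chambers:}

\emph{$(1)$ The empty space;}

\emph{$(2)$ A smooth projective variety $\bM_1$ of dimension $6n-6$;}

\emph{$(3)$ A reduced projective scheme $\bM_2$ with two irreducible components. One is the blow-up $\bB$ of $\bM_1$ along a flag variety of dimension $3n-4$. The other is a $\PP^{3n(n-1)/2}$-bundle $\bP$ over $\mathrm{Gr}(3,n+1)\times(\PP^n)^*$. They meet transversally along the exceptional divisor of $\bB$;}

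\emph{$(4)$ Proper algebraic spaces $\bM_3,\dots,\bM_N$, where $\bM_N$ is the whole Hilbert scheme for the Hilbert polynomial of a cubic scroll. Each contains the blow-up $\Bl_T\bM_2$ along a smooth center $T\subset\bP\setminus\bB$ as a union of two components, and coincides with it near $\bB$. One has $\bM_N=\Bl_T\bM_2$ if and only if $n=3$.}

\emph{The wall-crossings after the first are simple. They correspond to the elements of $\Sigma$, in increasing order of $P_Y(t)$ for $t\gg0$. The destabilizing pairs at a wall are all the pairs $(\cI_W(-1),\cI_{Y/V}(-3))$, with $V$ a hyperplane, that have the given Hilbert polynomials.}
\medskip

For $n=3$, the structure of the Hilbert scheme is due to \cite{PS85,EPS87}, the walls were found by Schmidt \cite{Sch15}, and the statement above is the main theorem of \cite{Xia16}. Later wall-crossing computations, such as \cite{GHS16,Rez21,MY25}, concern other curves in $\PP^3$ and rest on the double tilt construction for threefolds. In higher dimension, the Hilbert scheme is smooth at arithmetically Cohen--Macaulay subschemes of codimension two \cite{Ell75}, which covers $\bB\setminus\bP$. Pairs of linear spaces of codimension two were treated by classical methods in \cite{CCN11}. Geometric stability conditions on $\PP^n$ were constructed by Li \cite{Li26}; see also \cite{Che26,LLL26}. Xu \cite{Xu26} identified Gieseker stability with eventual stability along certain rays of these conditions. We are not aware of an earlier determination of the walls for $v$, or of the Hilbert scheme along all of $\bB$, for any $n\geq4$.

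The main obstacle is to bound the walls without the double tilt. In Section 2 we construct stability conditions indexed by real-rooted polynomials, whose semistable objects satisfy $n$ linear inequalities. Several ideas there come from Li \cite{Li25}: retaining only the imaginary part of the central charge, using interlacing polynomials, and comparing $\sigma\otimes\cO(1)$ with $\sigma[1]$. Our inequalities are modeled on those predicted by his conjecture, with Euler characteristics of linear sections in place of Chern characters. In Section 3 we send $n-2$ of the roots to infinity at different speeds and find the walls. Sections 4, 5 and 6 describe the moduli spaces. Explicit local equations replace the obstruction computation of \cite{Xia16}, while the elementary modification in Section 6 follows that paper. We do not classify the other components of $\bM_N$.

\medskip
\noindent\textbf{Notations.}
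\begin{align*}
K&\quad\text{the Grothendieck group of $\PP^n$},\\
V,\ \Lambda&\quad\text{a hyperplane and a linear subspace of codimension $3$},\\
S&\quad\text{the functor $E\mapsto E(-1)[1]$ on $\mathrm D^{\mathrm b}(\PP^n)$},\\
Sf,\ \Delta f&\quad\text{the forms $f\circ S$ and $f+Sf$, for a real linear form $f$ on $K$}.
\end{align*}

\section{Bridgeland Stability Conditions on Projective Space}

In this section, we construct the stability conditions that make up $\gamma$. All stability conditions \cite{Bri07} satisfy the support property with respect to $K$. We write $\cP$ for the slicing and $Z=g+if$ for the central charge. The pair $(\cP(>0),\cP(\geq0))$ is called the \emph{cut}. It determines $\cP(0)$, and $\cP(I)$ for every interval $I$ with integer endpoints.

We use the deformation theorem in the following form \cite[Theorem 1.2]{Bay19}. If a quadratic form $Q$ is nonnegative on semistable objects, then any path of central charges starting at $Z$, with kernels negative definite for $Q$, lifts uniquely.

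\begin{lemma}\label{real}
$(1)$ The cut is constant along any path on which $f$ is constant.

$(2)$ Let $h$ be a real linear form. Suppose that for each $\eta>0$ we have $h(E)\geq-\eta|Z(E)|$ for all semistable $E$ of phase close enough to $0$. Then the ray $g+Mh+if$, $M\geq0$, lifts to $\mathrm{Stab}(\PP^n)$.
\end{lemma}

\begin{proof}
(1) Let $\sigma,\tau$ have the same $f$ and slicings at distance less than $1$. For $E\in\cP_\sigma(>0)$, take the triangle $E'\to E\to E''$ with $E'\in\cP_\tau(>0)$ and $E''\in\cP_\tau(\leq0)$. Then $E''\in\cP_\sigma(0,1)\cap\cP_\tau(-1,0]$, so the sign of $f$ forces $E''=0$. The case of $\cP(\geq0)$ is the same.

(2) Choose $C_0$ with $\|E\|^2\leq(C_0-1)|Z(E)|^2$ for semistable $E$. Given $M_0$, choose $\eta>0$ with $\eta C_0M_0\leq1$, and put
\[Q=gh+Cf^2+\eta\,(C_0|Z|^2-\|\cdot\|^2).\]
By hypothesis $Q\geq0$ on semistable objects of phase near an integer. For large $C$ this holds at the other phases too. On the kernel of $g+Mh+if$ we have $Q=(\eta C_0M^2-M)h^2-\eta\|\cdot\|^2$, which is negative definite for $0\leq M\leq M_0$.
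\end{proof}

\noindent\textbf{Good stability conditions.}

\begin{defin}
A stability condition is good if $S\cP(>-\varepsilon)\subset\cP(>\varepsilon)$ for some $\varepsilon\in(0,\frac12)$. It is normalized if it is good and $\cO_p\in\cP(0,1)$ for every point $p$.
\end{defin}

Goodness is an open condition. By the Koszul complex, $E(1)$ lies in the extension closure of $E,SE,\dots,S^nE$. So for $|\phi|<\varepsilon$, both $S$ and $\otimes\,\cO(1)$ preserve $\cP(>\phi)$ and $\cP(\geq\phi)$. Taking orthogonals gives
\begin{equation}\label{range}
S\cP(\phi)\subset\cP(\phi,\phi+1]\qquad(|\phi|<\varepsilon).
\end{equation}
For a subspace $L\subset H^0(\cO(1))$, let $\cC_L$ be the class of objects $E$ such that $\ell:E(-1)\to E$ is zero for all $\ell\in L$.

\begin{lemma}\label{points}
Let $\sigma$ be good.

$(1)$ The truncations defined by $\cP(>0)$ and by $\cP(\geq0)$ preserve $\cC_L$.

$(2)$ If $f(\cO_p)\neq0$, then $\cO_p\in\cP(k,k+1)$ for an integer $k$. In particular, being normalized is an open condition.

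$(3)$ If $\sigma$ is normalized, then $\cP(\geq0)\subset\mathrm D^{\leq0}(\PP^n)$ and $\mathrm{Coh}(\PP^n)\subset\cP(<1)$.
\end{lemma}

\begin{proof}
(1) Let $E'\to E\to E''$ be the truncation of $E\in\cC_L$. Multiplication by $\ell\in L$ on $E'$ or on $E''$ factors through a shift of an element of $\Hom(SE',E'')=0$.

(2) By (1), the two parts $E',E''$ of a shift of $\cO_p$ are supported at $p$. Suppose both are nonzero. The top cohomology sheaf $\mathcal H^i(E')$ maps nontrivially to the bottom one $\mathcal H^j(E'')$. Hence $\Hom(E'[i-j],E'')\neq0$, and so $i<j$. The shift of $\cO_p$ then has cohomology in both degrees $i$ and $j$, which is absurd.

(3) An object with top cohomology in degree $i>0$ maps nontrivially to some $\cO_p[-i]\in\cP(<0)$. This gives the first inclusion, and the second follows by orthogonality.
\end{proof}

The next result is a version, at a single phase, of a uniqueness theorem in \cite{Li25}.

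\begin{propo}\label{unique}
Normalized stability conditions $\sigma,\tau$ with the same imaginary part $f$ have the same cut.
\end{propo}

\begin{proof}
We show that the cuts agree on $\cC_L$, by descending induction on $\dim L$. If $\dim L=n$, the objects are supported at a point, and both cuts give the standard truncation.

For $\dim L<n$, choose a two-dimensional space $\Pi$ of linear forms with $\Pi\cap L=0$. Let $E\in\cC_L\cap\cP_\sigma(>0)$, and let $V=\{\ell=0\}$ with $0\neq\ell\in\Pi$. The derived tensor product $E\otimes\cO_V$ is an extension of $SE$ by $E$ and lies in $\cC_{L+\mathbb C\ell}$. By induction it lies in $\cP_\tau(>0)$. So for $G\in\cP_\tau(\leq-1)$, the map $\ell:\Hom(E,G)\to\Hom(E(-1),G)$ is bijective for every nonzero $\ell\in\Pi$. A pencil of square matrices of positive size has a singular member, hence $\Hom(E,G)=0$. Thus $\cP_\sigma(>0)\subset\cP_\tau(>-1)$ on $\cC_L$, and the same holds with $\sigma,\tau$ exchanged. Lemma \ref{points}(1) and orthogonality then give $\cP_\tau(\leq0)\subset\cP_\sigma(\leq1)$ on $\cC_L$.

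It follows that the $\tau$-truncation $E''\in\cP_\tau(\leq0)$ of $E$ lies in $\cP_\sigma(0,1]\cap\cP_\tau(-1,0]$. The form $f$ vanishes on this intersection, which therefore equals $\cP_\sigma(1)\cap\cP_\tau(0)$. By \eqref{range} it is closed under $\otimes\,\cO(-1)$. So $f(E''(-j))=0$ for all $j\geq0$. Since $f(\cO_p)\neq0$, the pairing $f(u\cdot u')$ on $K_{\mathbb R}$ is nondegenerate, and hence $[E'']=0$. As $E''\in\cP_\tau(0)$, we get $E''=0$. The argument for $\cP(\geq0)$ is the same, with $\cP_\sigma(0)\cap\cP_\tau(-1)$ in the last step.
\end{proof}

Let $\cG$ be the open cone of imaginary parts of normalized stability conditions. We write $\cP_f$ for the cut attached to $f\in\cG$.

\begin{propo}\label{step}
Let $f\in\cG$ and $t\in\mathbb R\setminus[0,1]$. Put $k=0$ if $t<0$, and $k=1$ if $t>1$. Then $F=(1-t\Delta)f$ lies in $\cG$, and
\[\cP_f(>0)\subset\cP_F(>-k),\qquad S\cP_F(\geq-k)\subset\cP_f(\geq0),\qquad\Delta f\geq0\ \text{ on }\cP_F(0).\]
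\end{propo}

\begin{proof}
Put $\lambda=t/(t-1)>0$, so that $F=(1+\lambda S)f/(1-\lambda)$. Let $\sigma$ be normalized, with charge $g+if$ and constant $\varepsilon$. By \eqref{range} and the support property, Lemma \ref{real} applies to $h=Sf$. Let $\cP_M$ be the resulting slicing with charge $g+MSf+if$. We claim that
\begin{equation}\label{gap}
S\cP_M(>-\theta)\subset\cP(>0)\qquad(0<\theta<\varepsilon).
\end{equation}
Let $E\in\cP_M(>-\theta)$, and take $E'\to E\to E''$ with $SE'\in\cP(>0)$ and $SE''\in\cP(\leq0)$. Then $E'\in\cP(>-1)$ and $E''\in\cP(\leq-\varepsilon)$. Hence
\[E''\in\cP_M(-\theta,0)\cap\cP(-1,-\varepsilon],\qquad SE''\in\cP(-1,0].\]
Put $\delta=\tan\pi\theta$. If $E''\neq0$, then $f+\delta g+\delta MSf$ is positive on $E''$, while $f+\delta g$ and $Sf$ are nonpositive on it. This contradiction proves \eqref{gap}.

Take $M=\lambda/\delta$. By \eqref{gap}, the rotated slicing $\cP_M(\,\cdot-\theta)$ is good, and its imaginary part is a positive multiple of $(1+\lambda S)f+\delta g$. To remove the last term, note that $1+\lambda S$ is invertible because $\lambda\neq1$. For small $\delta$, apply the construction to the deformation $\sigma_\delta$ of $\sigma$ with charge $g+i(f-\delta(1+\lambda S)^{-1}g)$, which is normalized with constant $\varepsilon/2$. We obtain a good $\tau$ with imaginary part $(1+\lambda S)f$ and
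\[\cP_{\sigma_\delta}(>0)\subset\cP_\tau(>0),\qquad S\cP_\tau(\geq0)\subset\cP_{\sigma_\delta}(>0).\]
By Lemma \ref{points}(2), these inclusions put $\cO_p$ in $\cP_\tau(0,1)$ or $\cP_\tau(1,2)$. The sign of $1-\lambda$ shows that $\cO_p\in\cP_\tau(k,k+1)$. So a shift of $\tau$ is normalized, and $F\in\cG$. By Proposition \ref{unique} its cut does not depend on $\delta$. Letting $\delta\to0$ gives the two inclusions in the statement.

If $E\in\cP_F(-k)$, these inclusions give $SE\in\cP_f[0,1]$, so $Sf(E)\geq0$. Also $F(E)=0$, so $\Delta f(E)=(1-\lambda)Sf(E)$. Hence $\Delta f(E[k])\geq0$.
\end{proof}

\noindent\textbf{Real-rooted polynomials.} Fix an integer $m$, which we call the \emph{twist}, and put $L_j=S^j\cO(-m)$. The objects $L_0,\dots,L_n$ are the simple objects of a heart $\mathcal B$ of finite length \cite{Bei78,Mac07}. It consists of the complexes with a sum of copies of $\cO(-m-j)$ in degree $-j$, for $0\leq j\leq n$. Let $\mathcal U$ be the extension closure of the $\mathcal B[i]$, $i\geq0$. Koszul complexes show that $\cO_p\in\mathcal B$ and $L_{n+1}\in\mathcal B[1]$. In particular $S\mathcal U\subset\mathcal U$. Every $m$-regular sheaf lies in $\mathcal U$, by its linear resolution.

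\begin{lemma}\label{base}
Suppose $f$ is positive on $L_1,\dots,L_n$ and on $\cO_p$. Then the stability condition with $\cP(-\frac12,\frac12]=\mathcal B$ and $Z(L_j)=1+if(L_j)$ is normalized. If also $f(L_0)>0$, then $\cP_f(>0)=\cP_f(\geq0)=\mathcal U$.
\end{lemma}

\begin{proof}
The objects $L_1,\dots,L_{n+1}$ lie in $\cP(>\varepsilon)$ for some $\varepsilon>0$. So $S\cP(>-\frac12)=S\mathcal U\subset\cP(>\varepsilon)$. The rest follows from Lemma \ref{points}(2) and the phases of the simple objects.
\end{proof}

For $u\in K$ and $0\leq k\leq n$, put $x_k(u)=\chi(u(m)|_{\PP^k})\in\mathbb Z$. We identify a polynomial $f=\sum_{k\leq n}c_kz^k$ with the linear form $\langle f,u\rangle=\sum c_kx_k(u)$. Then $\Delta z^k=z^{k-1}$ and $\Delta1=0$. Let $\ev_t\in K_{\mathbb R}$ be the class with $\langle f,\ev_t\rangle=f(t)$. For example, $[\cO(-m)]=\ev_1$ and $[\cO(-m-1)]=\ev_0$.

We call $f$ \emph{admissible} in twist $m$ if $c_n>0$ and $f$ has real roots $t_1>\dots>t_n$, none of them in $[0,1]$. We then write $f_j=f/(z-t_j)$. The cut $\cP_f$ depends only on the linear form, so we are free to study it in several twists.

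\begin{theorem}\label{family}
Let $f$ be admissible, with $k$ roots greater than $1$.

$(1)$ We have $f\in\cG$, and every object of $\cP_f(0)$ has class
\begin{equation}\label{cone}
\textstyle\sum_{j=1}^n(-1)^{j-1}\mu_j\,\ev_{t_j}\qquad\text{with all }\mu_j\geq0.
\end{equation}

$(2)$ Every $m$-regular sheaf lies in $\cP_f(>-k)$, and $\cO(-m)\in\cP_f(<1-k)$.

$(3)$ For $g=\sum\kappa_jf_j$ with all $\kappa_j>0$, there is a stability condition $\sigma_{g,f}$ with charge $g+if$ and cut $\cP_f$. It depends continuously on $(g,f)$. If $f+sg$ is admissible for all $s$ in an interval containing $0$, then $\cP_{f+sg}$ is obtained by cutting $\sigma_{g,f}$ at the phase $-\frac1\pi\arctan s$.
\end{theorem}

\begin{proof}
We have $f=c_n\prod(1-t_j\Delta)z^n$. The form $z^n$ takes the values $1,0,\dots,0$ on $L_0,\dots,L_n$. It is therefore a limit of forms $e$ that are positive on these objects and on $\cO_p$. Write $f=Q_e(\Delta)e$ with $\deg Q_e\leq n$. As $e\to z^n$, we have $Q_e=c\prod(1-t_j^e\Delta)$ with $c>0$ and real $t_j^e\to t_j$. Lemma \ref{base} and $n$ applications of Proposition \ref{step} give
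\[f\in\cG,\qquad\mathcal U\subset\cP_f(>-k),\qquad S^n\cP_f(\geq-k)\subset\mathcal U.\]
Since $S^n\cO(-m)\in\mathcal B$, this proves (2). By Proposition \ref{unique}, any of the $n$ factors may be applied last. So $\Delta\prod_{i\neq j}(1-t_i^e\Delta)e\geq0$ on $\cP_f(0)$ for every $j$. In the limit, $f_j\geq0$ on $\cP_f(0)$. This is \eqref{cone}, by Lagrange interpolation.

For (3), let $\sigma$ be normalized with charge $g_0+if$. Applying (1) to small rotations of $\sigma$, and using the support property, shows that each $f_j$ satisfies the hypothesis of Lemma \ref{real}(2). So does $g-\eta g_0$ for small $\eta>0$, as it is a positive combination of the $f_j$ plus a multiple of $f$. That lemma and a rescaling of the real part give a path from $\sigma$ to the desired $\sigma_{g,f}$ with constant imaginary part. Small perturbations of this path also lift. Hence the deformation of $\sigma_{g,f}$ with a nearby charge $\tilde g+i\tilde f$ has cut $\cP_{\tilde f}$, and so equals $\sigma_{\tilde g,\tilde f}$. This proves continuity.

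Finally, $g/(f+sg)$ maps the upper half-plane to the lower one, as $g/f$ does. Its residues are thus positive, and $\sigma_{g,f+sg}$ is defined. By uniqueness of lifts, it is the shear of $\sigma_{g,f}$ under the $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-action. This gives the last assertion.
\end{proof}

We put $\sigma_f=\sigma_{f',f}$, where $f'$ is the derivative.

\medskip
\noindent\textbf{Moduli spaces.} Our path will start at a stability condition with heart $\mathcal B$. By \cite[Section 2]{HLR25}, every stability condition in its connected component satisfies a mass-Hom bound. Consequently, the semistable objects of fixed class and phase form an open substack of the stack of complexes, with a proper good moduli space. As in \cite[Definition 2.7]{Xia16}, a wall-crossing is \emph{simple} if it replaces the nonsplit extensions of stable objects $A$ and $B$, of two fixed classes, by the nonsplit extensions in the opposite order.

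\section{Locating the Walls}

In this section, we find all the walls after the first. The twist is $m=2$ unless stated otherwise, so $v=3\ev_1-2\ev_0$. For large $R$ and $3\leq k\leq n$, put $\rho_k=R^{2^{k-3}}$, so that $\rho_3\cdots\rho_{k-1}=\rho_k/R$. For $a,b>0$ and $R>a$, consider the admissible polynomial
\[f_{a,b,R}=(z+a)(z-1-b)\prod_{k=3}^n(1+z/\rho_k).\]
Note that $x_0$ is the rank. Put $y_1=x_1-x_0=c_1+2x_0$ and $y_2=x_2-x_1$. Then
\begin{equation}\label{quad}
\langle(z+a)(z-1-b),u\rangle=y_2+ay_1-b(x_1+ax_0).
\end{equation}

Call $u$ \emph{$C$-small} if $|x_k|\leq C$ for $k\leq2$ and $|x_k|\leq C\rho_k/R$ for $k\geq3$. This property persists when $R$ increases. For such $u$ and bounded $a,b$, the number $\langle f_{a,b,R},u\rangle$ differs from \eqref{quad} by $O(1/R)$. If $x_0\geq0$ and $y_1\geq1$, it vanishes for exactly one value of $b$, namely
\[b_u(a,R)=\frac{y_2+ay_1}{x_1+ax_0}+O(1/R).\]
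When this value is positive, we call an object of class $u$ \emph{$(a,R)$-(semi)stable} if it is (semi)stable of phase $0$ for the corresponding $\sigma_f$. The class $v$ has $(x_0,y_1,y_2)=(1,2,0)$.

\begin{theorem}\label{walls}
Fix $a_0\in(0,1)$ and let $R\gg0$. As $a$ increases from $a_0$ to $2$, the walls for $v$ correspond to the elements of $\Sigma$, in increasing order of $P_Y$. At each of them, the nonsplit extensions $0\to B\to E\to A\to0$ are replaced by the nonsplit extensions $0\to A\to E\to B\to0$. Here $A=\cI_W(-1)$ and $B=\cI_{Y/V}(-3)$ range over all sheaves of this form with the given $P_W$ and $P_Y$. The moduli space at $a=2$ is the Hilbert scheme.
\end{theorem}

\noindent\textbf{Numerical estimates.} The following lemma holds in any twist.

\begin{lemma}\label{estimate}
Given $C$, there is a $C'$ such that the following holds for $R\gg0$. Suppose a $C$-small class is a sum of nonzero classes $u_\alpha\in K$. Suppose each $u_\alpha$ has the form \eqref{cone}, for nodes depending on $\alpha$ with
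\[1\leq t_1\leq C,\qquad-C\leq t_2\leq0,\qquad\rho_k/2\leq-t_k\leq2\rho_k\quad(k\geq3).\]
Put $\omega(u_\alpha)=\sum_{k\geq3}\mu_k\rho_k^{k-1}$. Then each $u_\alpha$ is $C'$-small, has $(x_0,x_1)\neq(0,0)$, and satisfies
\[\omega\leq C'/R,\qquad x_1-t_ix_0\geq-C'/R\quad(i=1,2),\qquad|\langle(z-t_1)(z-t_2),u_\alpha\rangle|\leq C'\omega.\]
\end{lemma}

\begin{proof}
Put $\nu=\mu_1+\mu_2$ and $h=-z^3\prod_{k=3}^{n-1}(1+z/(4\rho_k))$. The form $h$ is bounded on $C$-small classes. For $k\geq3$ we have $(-1)^{k-1}h(t_k)\geq cR\rho_k^{k-1}$, for a constant $c>0$. Hence
\[\langle h,u_\alpha\rangle\geq cR\omega-O(\nu),\qquad\langle z-\tfrac12,u_\alpha\rangle\geq\tfrac12\nu-O(\omega/R).\]
Summing over $\alpha$ and combining the two inequalities gives $\sum\nu=O(1)$ and $\sum\omega=O(1/R)$. The displayed estimates in the statement follow from \eqref{cone}. So does smallness, because $\rho_j^{k-j+1}\leq\rho_k$ for $3\leq j\leq k$.

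Suppose the first nonzero coordinate of $u_\alpha$ is $x_k$ with $k\geq2$. Then
\[\textstyle x_k=\langle\prod_{j\leq k}(z-t_j),u_\alpha\rangle=O\big(\sum_{j>k}\mu_j\rho_j^k\big)=O(1/R),\]
which is impossible for a nonzero integer.
\end{proof}

\begin{lemma}\label{factors}
Fix $C$ and a compact interval $I\subset(0,\infty)$. Let $R\gg0$, $a,b\in I$ and $f=f_{a,b,R}$. If $E\in\cP_f(0)$ has $C$-small class, then its stable factors are $C'$-small and have $x_1\geq1$ and $y_1\geq1$.
\end{lemma}

\begin{proof}
By Lemma \ref{estimate}, the function $t\mapsto x_1-tx_0$ has integer coefficients, is not identically zero, and is at least $-C'/R$ on $[-a,1+b]$. It is therefore positive at $t=0$ and $t=1$.
\end{proof}

\noindent\textbf{The large volume limit.} In the next lemma, ``eventually'' means for all large $a$ and all $R$ large in terms of $a$.

\begin{lemma}\label{limit}
Let $E$ be an object with $x_0\in\{0,1\}$ and $y_1\geq1$.

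$(1)$ If $E$ is eventually $(a,R)$-semistable, then it is a pure sheaf.

$(2)$ If $E$ is a torsion-free sheaf, then it is eventually $(a,R)$-stable.
\end{lemma}

\begin{proof}
Say that forms $\sum c_kx_k$ depending on $R$ \emph{tend to} a monic quadratic $\fq$ if $c_0+c_1z+c_2z^2\to\fq$ and $c_{k-1}/c_k\sim\rho_k$ for $k\geq3$. A change of twist adds to $x_k$ a combination of the $x_j$ with $j<k$. So this notion is independent of the twist, when $\fq$ is regarded as a linear form. If $\fq$ has distinct real roots in some twist, then all $n$ roots in that twist are real for $R\gg0$. Indeed, two converge to those of $\fq$, and the substitution $z\mapsto\rho_kz$ exhibits a simple root asymptotic to $-\rho_k$. The forms $f$ in the lemma tend to $\fq=(z+a)(z-1-b)$, with $b=(y_2+ay_1)/(x_1+ax_0)$.

(1) Fix $m\geq3$. By \eqref{quad}, $\fq$ is negative on $\cO(-m)$ and $\cO(-m-1)$ for large $a$. So $f$ is eventually admissible in twist $m$, with one root greater than $1$. By Theorem \ref{family}(2), any given sheaf $G$ eventually lies in $\cP_f(>-1)$. Thus $\Hom(G[j],E)=0$ for $j\geq1$. Together with Lemma \ref{points}(3), this shows that $E$ is a sheaf.

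Let $0\neq G\subset E$. Since $E/G\in\cP_f(<1)$, we eventually have $G\in\cP_f(-1,0]$, and so $\langle f,G\rangle\leq0$. If $G$ has codimension $k\geq2$, then $\langle f,G\rangle\sim c_kx_k(G)>0$. If $G$ has codimension one and $E$ has rank one, then $b$ is bounded and $\langle\fq,G\rangle>0$ for large $a$. Both are contradictions, so $E$ is pure.

(2) Write $E\subset\cO(c)$ with $c=c_1(E)\geq-1$. Choose $m\geq3$ such that $E$ is $(m-2)$-regular, and work in twist $m$. There $\fq=(z+a')(z-t^*)$, where $a'\to\infty$ and $t^*\to c+m+1$ as $a\to\infty$. Put $M=c+m+2$ and $g=f_1+\eta f'$. For $\eta>0$ small in terms of $R$, the roots of $f+sg$ are within $1/R$ of $t_1-s,t_2,\dots,t_n$ for all $s\in[t^*-M,t^*-\frac32]$.

At one end of this interval, $f+sg$ tends to $(z+a')(z-\frac32)$. For large $a$, this form has two negative roots in twist $m-2$, one of them near $-\frac12$. So $E\in\cP_{f+sg}(>0)$ by Theorem \ref{family}(2). At the other end, $f+sg$ tends to $(z+a')(z-M)$. In twist $-c$ this form has a negative root and a root near $2$. So $\cO(c)\in\cP_{f+sg}(<0)$, and then $E\in\cP_{f+sg}(<0)$ by Lemma \ref{points}(3).

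By Theorem \ref{family}(3), each stable factor of a Harder--Narasimhan factor of $E$ for $\sigma_{g,f}$ lies in $\cP_{f+sg}(0)$ for some $s$ in the interval. Lemma \ref{estimate} applies. Up to errors that vanish as $R\to\infty$, each factor satisfies
\[x_1+a'x_0\geq0,\qquad x_1-tx_0\geq0,\qquad x_2=tx_1-a'(x_1-tx_0)\]
for some $t\in[\frac32,M]$. Since $(x_0,x_1)\neq(0,0)$, each factor has $x_1\geq1$, and hence $x_1\leq x_1(E)$. So $x_0\geq0$ once $a'>x_1(E)$. If there is more than one factor, then one has rank zero, and summing gives $x_2(E)\leq Mx_1(E)-a'+o(1)$. This fails for large $a$. So $E$ is stable, and its phase is $0$ because $\langle f,E\rangle=0$.
\end{proof}

\begin{propo}\label{minimal}
Fix $C$ and $I$ as in Lemma \ref{factors}, and let $R\gg0$. Let $u$ be $C$-small, with $x_0\in\{0,1\}$ and $y_1=1$, and suppose $a,\,b_u(a,R)\in I$. Then every $(a,R)$-semistable object of class $u$ is stable and is a pure sheaf. The set of these objects is independent of $(a,R)$. If $x_0=1$, it contains all torsion-free sheaves of class $u$.
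\end{propo}

\begin{proof}
First increase $R$ as much as needed, and then increase $a$ to any prescribed value. By Lemma \ref{factors} and $y_1=1$, no strictly semistable object of class $u$ appears along the way. So the set of semistable objects does not change, and Lemma \ref{limit} applies.
\end{proof}

\begin{propo}\label{two}
Fix a class $u$ with $(x_0,y_1,y_2)=(1,2,0)$, and numbers $a_0\in(0,1)$ and $a_1\geq2$. Let $R\gg0$. A strictly $(a,R)$-semistable object of class $u$ with $a\in[a_0,a_1]$ has exactly two stable factors, $\cI_W(-1)$ and $\cI_{Y/V}(-3)$, with $\dim W,\dim Y\leq n-3$. In this case $a=\sqrt3+O(1/R)$. The $(2,R)$-semistable objects are the ideal sheaves of class $u$.
\end{propo}

\begin{proof}
By Lemma \ref{factors} there are two factors, both with $y_1=1$, of ranks $1$ and $0$. By Proposition \ref{minimal} they are pure sheaves. So they have the form $\cI_W(-1)$ and $\cI_{Y/V}(j)$, with $\dim W\leq n-2$ and $\dim Y\leq n-3$. Let $l\geq0$ be the degree of the part of $W$ of dimension $n-2$. The factors have $y_2=1-l$ and $y_2=j+2$, so $j=l-3$. Since $b=2a/(3+a)+O(1/R)$, formula \eqref{quad} for the second factor gives
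\[l=1-\frac{a(1+a)}{3+a}+O(1/R).\]
Thus $l=0$ and $a=\sqrt3+O(1/R)$. In particular, we meet no wall when we start at $a=2$ and increase first $R$ and then $a$. Lemma \ref{limit} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
Equation \eqref{sigma} says exactly that $[A]+[B]=v$. By Proposition \ref{two}, every wall comes from the set $\Sigma$, which is finite by Proposition \ref{count}. For $\alpha=[A]$, the rational function $a\mapsto\langle f,\alpha\rangle$ on our path has coefficients converging to those of $(3-a^2)/(3+a)$. So it has a single zero $a_\alpha\in[a_0,2]$, at which it decreases. For two such classes, $\langle f,\alpha-\alpha'\rangle$ has the sign of the first nonzero $x_k(\alpha-\alpha')$. Hence the $a_\alpha$ are distinct and ordered as stated.

Every $A$ of class $\alpha$ is stable at $a_\alpha$ by Proposition \ref{minimal}. We show that every $B$ is stable too. Let $V=\{\ell=0\}$, let $F$ be a cubic prime to $\ell$, and put $J=(\ell)+F\cI_Y$. Then $J/\cO(-1)\cong B$. Apply Proposition \ref{two} to the class of $J$; only finitely many classes arise in this way. The sheaf $J$ is stable at $a=2$. It is not stable at the value of $a$ near $\sqrt3$ where $\cO(-1)$ has phase $0$. So it is strictly semistable at some value of $a$, and there it is an extension of two stable sheaves. As $J$ is torsion-free, the subsheaf is some $\cI_{W'}(-1)$ and the quotient is some $B'=\cI_{Y'/V'}(-3)$. Since $\Hom(\cO(-1),B')=0$, this subsheaf contains $\cO(-1)$, and hence equals it. So $B=B'$ is stable there, and also at $a_\alpha$ by Proposition \ref{minimal}.

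For $a$ slightly greater than $a_\alpha$, the phase of $A$ is less than that of $B$, and the reverse holds on the other side. An object with exactly two stable factors on the wall is stable on one side precisely when it is a nonsplit extension whose subobject has the smaller phase. This gives the stated wall-crossing.

Each of these walls does change the moduli space. Indeed, by Macaulay's theorem we may take $W$ inside a linear space of dimension $n-2$. Choose a cubic $F\in\cI_W$ prime to $\ell$. Then $\ell\cI_W+F\cI_Y$ is a torsion-free, hence nonsplit, extension of $B$ by $A$.

Finally, the moduli space of ideal sheaves of class $v$ is isomorphic to the Hilbert scheme \cite[Lemma 6.13]{Kol90}.
\end{proof}

\section{The First Wall-crossing}

In this section, we complete the construction of $\gamma$ and prove (1) and (2) of the Main Theorem.

\begin{theorem}\label{first}
For small $a_0$ and $R\gg0$, the path of Theorem \ref{walls} extends backwards across exactly one more wall, into a chamber with empty moduli space. The moduli space $\bM_1$ at $a=a_0$ is that of stable Kronecker modules $\cO(-3)^2\to\cO(-2)^3$. It is a smooth projective variety of dimension $6n-6$.
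\end{theorem}

\begin{proof}
Given $0>t_2=-a>t_3>\dots>t_n$, the equation $\langle f,v\rangle=3f(1)-2f(0)=0$ determines a root $t_1=1+b\in(1,3)$. The coefficients of $v$ in \eqref{cone} are
\begin{equation}\label{muv}
\mu_k(v)=\frac{2|f(0)|}{t_k(t_k-1)|f'(t_k)|}.
\end{equation}
If $u$ is the class of a stable factor of a semistable object of class $v$, then $0\leq\mu_k(u)\leq\mu_k(v)$. We extend the path in three steps.

First keep $t_k=-\rho_k$ for $k\geq3$ and let $a$ decrease in $(0,a_0]$. By \eqref{muv}, $\omega(u)\leq\omega(v)=O(a/R)$. By Lemma \ref{estimate}, the numbers $x_0,x_1,x_2$ of $u$ are bounded, $x_1$ and $y_1$ are nonnegative and not both zero, and \eqref{quad} is $O(a/R)$. All constants here are uniform for $a\in(0,1]$. For $v$ itself we obtain $b=2a/(3+a)+O(a/R)$. For $u$ we get $y_2=O(a)$, so $y_2=0$ if $a_0$ is small. Dividing \eqref{quad} by $a$ then gives $3y_1-2x_1=O(a+1/R)$, so $3y_1=2x_1$. Every factor thus has $y_1\geq2=y_1(v)$. So there is only one factor, and we meet no wall.

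Next, with $a$ very small, move $(t_3,\dots,t_n)$ along a fixed compact path to a tuple of distinct small negative numbers. As $a\to0$, uniformly on this path, we have $t_1\to1$ and $\mu_k(v)\to0$ for $k\geq3$. So the lattice point $u$ is close to the rectangle $\{i\,\ev_1-j\,\ev_0:0\leq i\leq3,\ 0\leq j\leq2\}$, and therefore lies on it. Then $i,j$ are integers, and $\langle f,u\rangle=0$ gives $2i=3j$. So $u=v$, and again there is no wall.

Now $t_2,\dots,t_n$ are all small. The coefficients $c_0,\dots,c_{n-1}$ of $f$ are negative, with $|c_{k-1}|\ll|c_k|$. Hence
\[\langle f,L_j\rangle=\sum_{k<j}(-1)^{j+k}\binom{j-1}{k}c_k>0\quad(1\leq j\leq n),\qquad\langle f,L_0\rangle=f(1)<0.\]
By the proof of Theorem \ref{family}(3), a path with constant cut joins $\sigma_f$ to the stability condition of Lemma \ref{base}. The objects of $\mathcal B$ of class $v=3[L_0]+2[L_1]$ are the representations of dimension $(2,3)$ of the Kronecker quiver with $n+1$ arrows. As $\phi(L_0)<\phi(L_1)$, stability is the usual stability of such representations. By \cite{Kin94}, the moduli space is smooth, projective and irreducible, of dimension $6(n+1)-13+1=6n-6$. Finally, raise the phase of $L_0$ above that of $L_1$. This crosses one wall, after which $L_0^3$ destabilizes every object.
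\end{proof}

We let $\gamma$ be the resulting path, oriented from the empty chamber to $a=2$. Theorem \ref{walls} has the following consequence, which we use throughout the remaining sections. \emph{Every object of $\bM_i$ is a sheaf. It stays stable in all later chambers if and only if it is torsion-free.} Otherwise it is destabilized by its torsion subsheaf.

\section{The Second Wall-crossing}

In this section, we prove (3) of the Main Theorem. The second wall has $Y=\emptyset$, so the destabilizing pairs are $(A,B)=(\cI_\Lambda(-1),\cO_V(-3))$. Let $H$ be the variety of flags $\Lambda\subset V$, which has dimension $3n-4$.

\begin{theorem}\label{second}
The moduli space $\bM_2$ is a reduced projective scheme with two components. They are $\bB=\Bl_H\bM_1$ and a $\PP^{3n(n-1)/2}$-bundle $\bP$ over $\mathrm{Gr}(3,n+1)\times(\PP^n)^*$. Their intersection is the exceptional divisor $D$ of $\bB$. Along $D$, up to a smooth factor, $\bM_2$ is defined by
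\[ew_1=\dots=ew_r=0,\qquad r=(n-2)(3n-1)/2,\]
where $e,w_1,\dots,w_r$ are independent variables. All sheaves in $\bB$ are torsion-free.
\end{theorem}

\noindent\textbf{The two families of extensions.} We have $\Ext^1(A,B)=\Ext^2(\cO_\Lambda,\cO_V(-2))$, which is $\mathbb C$ if $\Lambda\subset V$ and zero otherwise. So the closed locus of $\bM_1$ destabilized at this wall is a single $\mathrm{PGL}_{n+1}$-orbit, isomorphic to $H$. It contains every sheaf of $\bM_1$ with torsion. Indeed, the torsion-free quotient $\cI_W(-1)$ of such a sheaf is generated by three linear forms, so $W=\Lambda$.

Write $V=\{\ell=0\}$. Then
\[\Ext^1(B,A)=H^0(\cI_\Lambda(3))/\ell H^0(\cI_\Lambda(2))\]
has constant dimension $3n(n-1)/2+1$. Let $\bP$ be the associated projective bundle. The universal extension gives an injective morphism $\bP\to\bM_2$, and the complement of its image is $\bM_1\setminus H$. The extension $E$ defined by a cubic $F$ is the cokernel of $(F,-\ell):\cO(-4)\to\cI_\Lambda(-1)\oplus\cO(-3)$. It comes with a map
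\begin{equation}\label{toO}
E\to\cO,\qquad(s,s')\mapsto\ell s+Fs',
\end{equation}
which is injective if and only if $\ell$ does not divide $F$.

Let $D\subset\bP$ be the locus where $\Lambda\subset V$ and $F\in\cI_\Lambda^2$. It is a projective bundle over $H$. If $F=\ell q$ at a point of $D$, then $q\in\cI_\Lambda$ and the extension class would vanish. So the sheaves in $D$ are torsion-free.

\medskip
\noindent\textbf{Local equations.} Let $\xi=(\xi_1,\xi_2,\xi_3)^T$ be equations of $\Lambda$, and let $K_\xi$ be the skew matrix of their Koszul relations. By the horseshoe lemma, each $E\in\bP$ has a resolution
\begin{equation}\label{res}
0\to\cO(-4)\xrightarrow{\binom e\xi}\cO(-4)\oplus\cO(-3)^3\xrightarrow{\left(\begin{smallmatrix}\ell&c\\q&M\end{smallmatrix}\right)}\cO(-3)\oplus\cO(-2)^3
\end{equation}
with $e=0$, $c=0$ and $M=K_\xi$. Here $q$ is a column of quadrics with $F=\xi^Tq$. Let $U$ be a small neighborhood of this point in the scheme of all complexes \eqref{res}.

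The cokernel defines a morphism $U\to\bM_2$, and it is smooth. To see this, lift the resolution term by term to any infinitesimal deformation of its cokernel. The obstructions vanish because $\cO(-4),\cO(-3),\cO(-2)$ have no higher extensions among them.

The equations of $U$ are $c\xi=-e\ell$ and $M\xi=-eq$. They can be solved for $c$ and $M$ exactly when
\begin{equation}\label{local}
e\cdot\ell|_\Lambda=0,\qquad e\cdot q|_\Lambda=0.
\end{equation}
Then $c$ is unique, and $M$ is unique up to adding a constant matrix times $K_\xi$. So $U$ is smooth over the scheme \eqref{local}. The coefficients of $\ell|_\Lambda$ and $q|_\Lambda$ are $r=(n-2)+3\binom{n-1}2$ independent variables.

On $U_P=\{e=0\}$ we have $c=0$, and the cokernel lies in $\bP$. On $U_B=\{\ell|_\Lambda=0,\ q|_\Lambda=0\}$, write $\ell=\lambda\xi$ for a nonzero row $\lambda$, so that $c=-e\lambda$. If $e\neq0$, then \eqref{res} is quasi-isomorphic to its subcomplex
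\begin{equation}\label{kron}
M:\ker\lambda\otimes\cO(-3)\to\cO(-2)^3.
\end{equation}
Its cokernel is generated in degree $2$, so it does not lie in $\bP$.

Let $\bB$ be the closure of $\bM_1\setminus H$ in $\bM_2$. We have shown that $U_P$ is the preimage of the image of $\bP$, and $U_B$ is the preimage of $\bB$. So $\bM_2$ is reduced, with two smooth components and the stated local equations. The bijection from $\bP$ to its smooth image is an isomorphism, and $\bB\cap\bP=D$. In particular, all sheaves in $\bB$ are torsion-free.

\medskip
\noindent\textbf{The blow-up.} For $e=0$, the cokernel of \eqref{kron} is an extension of $\cI_\Lambda(-1)$ by $\cO_V(-3)$. It is nonsplit since it is generated in degree $2$, so it is the point $(\Lambda,V)$ of $H$. Thus \eqref{kron} extends the identity of $\bM_1\setminus H$ to a morphism $\pi:\bB\to\bM_1$, which restricts to the projection $D\to H$.

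\begin{lemma}\label{preimage}
The scheme-theoretic preimage $\pi^{-1}(H)$ is $D$.
\end{lemma}

\begin{proof}
It suffices to find, at each point of $D$, a tangent vector of $\bB$ whose image is not tangent to $H$. Take $\ell=\xi_1$ and write $q=Q\xi$, with $Q$ a matrix of linear forms. Consider the curve in $U_B$ with parameter $e$ given by $c=-e\lambda$ and $M=K_\xi-eQ$. Let $M_0$ and $Q_0$ consist of the last two columns of $K_\xi$ and $Q$. The image of the curve under $\pi$ is $M_0-eQ_0$.

Put $\zeta=(\xi_2,\xi_3)^T$. We have $\xi^TM_0=0$ and $M_0\zeta\equiv0\pmod\ell$. Since $H$ is an orbit, the first relation deforms along every tangent vector of $H$. If $Q_0$ were tangent to $H$, we would thus have $\xi^TQ_0=\eta M_0$ for a row $\eta$ of linear forms. Then $F\equiv\xi^TQ_0\zeta\equiv0\pmod\ell$, which we have excluded on $D$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{second}]
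By Lemma \ref{preimage}, $\pi$ lifts to a proper birational morphism $\bB\to\Bl_H\bM_1$ between smooth spaces. It is an isomorphism away from $D$, and it maps the irreducible divisor $D$ onto the exceptional divisor. So it contracts no divisor, and it is an isomorphism by purity of the exceptional locus.

It remains to prove projectivity. Let $\mathcal L$ be ample on $\bM_1$. For $j\gg0$, the line bundle $\pi^*\mathcal L^j(-D)$ is ample on $\bB$. Its restriction to $D$ is the tensor product of $\cO_{\bP}(1)$, the pullback of $\mathcal L^j|_H$, and a fixed line bundle from $H$. Restriction from $\mathrm{Gr}(3,n+1)\times(\PP^n)^*$ to $H$ identifies the Picard groups and the ample cones. So this bundle on $D$ extends to an ample bundle on $\bP$ for $j\gg0$. The two bundles glue to an ample bundle on $\bM_2$.
\end{proof}

\section{The Third and Later Wall-crossings}

In this section, we prove (4) of the Main Theorem and count the walls. By \eqref{toO}, the sheaves of $\bM_2$ with torsion form the locus $T\subset\bP\setminus\bB$ where $F=\ell q$ for a quadric $q$. The extension is nonsplit, so $q|_\Lambda\neq0$ and $\Lambda\subset V$. Thus $T$ is the projective bundle over $H$ with fibers $|\cO_\Lambda(2)|$, and it is smooth. For $E\in T$, the kernel and image of \eqref{toO} are
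\[B=\cI_{\Lambda/V}(-3),\qquad A=\cI_W(-1),\qquad\text{where }W=\Lambda\cap\{q=0\}.\]
A linear space has the smallest Hilbert polynomial among subschemes of its dimension. So \eqref{sigma} forces every nonempty $Y$ to have dimension $n-3$, and $T$ is destabilized at the third wall. The open subset $\bM_2\setminus T$, which contains $\bB$, is open in every later $\bM_i$.

\begin{theorem}\label{third}
For $3\leq i\leq N$, the inclusion of $\bM_2\setminus T$ extends to a closed embedding $\Bl_T\bM_2\to\bM_i$ onto a union of two components. For $i=N$, it is an isomorphism if and only if $n=3$.
\end{theorem}

\begin{proof}
Since $T$ is disjoint from $\bB$, we may work on $\bP$. Let $\mathcal E$ be the pullback of the universal extension to $\Bl_T\bP$. Let $\mathcal E'$ be the kernel of its surjection to the family of sheaves $A$ on the exceptional divisor $D'$. As in \cite[Section 4]{Xia16}, this elementary modification is flat. Its fiber at a normal direction $\nu$ is an extension $0\to A\to E'\to B\to0$, whose class $\theta(\nu)$ is the image of the Kodaira--Spencer class of $\nu$ under $\Ext^1(E,E)\to\Ext^1(B,A)$.

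We show that $E'$ is torsion-free. Choose coordinates $\xi_1,\dots,\xi_{n+1}$ with $\ell=\xi_1$, and take $q$ to be a form in $\xi_4,\dots,\xi_{n+1}$. A transversal slice to $T$ is given by
\[\Lambda=\{\xi_1-w=\xi_2=\xi_3=0\},\qquad F=(\xi_1-w)q+G.\]
Here $w$ is a linear form in $\xi_4,\dots,\xi_{n+1}$, and $G\in(\xi_2,\xi_3)$ is a cubic not involving $\xi_1$. On $\mathcal E'$, the map \eqref{toO} is divisible by a local equation of $D'$. After division it gives a map $E'\to\cO$ that embeds $A$ as $\ell\cI_W$. The generators of $B$ lift to the sections $(-q\xi_j,\xi_j)$ for $j=2,3$, which \eqref{toO} sends to $\xi_j(G-wq)$. So in the direction $\nu=(w,G)\neq0$, the induced map $B\to\cO_V$ is multiplication by the nonzero cubic $G-wq$. Hence $E'\to\cO$ is injective.

In particular $\theta$ is injective, and $E'$ is stable in every chamber after the third wall. We obtain a proper morphism $\Bl_T\bM_2\to\bM_i$. It is injective, because $E'$ determines $A$, $B$ and the line spanned by $\theta(\nu)$.

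The same argument applies to tangent vectors of $D'$. Since $\Hom(A,B)=0$, the subsheaf $A$ extends uniquely to the trivial first-order deformation of $E'$. The deformation of $A$ determines that of $W$, and the Fitting ideals of the deformation of $B$ determine those of $V$ and $\Lambda$. For a vector transverse to $D'$, note that modifying $\mathcal E'$ along $B$ gives back $\mathcal E(-D')$. So its Kodaira--Spencer class maps to a nonzero multiple of the class of $E$ in $\Ext^1(A,B)$, and is nonzero. The morphism is therefore a closed embedding. Its image is the closure of the open subset $\bM_2\setminus T$, and so is a union of two components.

For $n=3$ it is an isomorphism by \cite[Theorem 5.1]{Xia16}. For $n\geq4$, the quadric $W$ is nonempty, so no sheaf in the image receives a nonzero map from $\cO(-1)$. On the other hand, Proposition \ref{count} gives a wall with $W=\emptyset$. The ideals $(\ell)+F\cI_Y$ belonging to that wall are points of $\bM_N$ outside the image.
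\end{proof}

\begin{propo}\label{count}
The set $\Sigma$ is finite and contains a pair with $P_W=0$. We have $N=3,5,13,133$ for $n=3,4,5,6$, and $N\geq(5/3)^{2^{n-4}}$ for all $n\geq3$.
\end{propo}

\begin{proof}
Put $k=n-3$. By Macaulay's theorem \cite{Har66}, the Hilbert polynomials of subschemes of dimension at most $k$, in any projective space of larger dimension, are exactly
\[\sum_{i=0}^k\left[\binom{t+i}{i+1}-\binom{t+i-m_i}{i+1}\right],\qquad m_0\geq\dots\geq m_k\geq0.\]
Let $m_i$ and $m_i'$ be these integers for $Y$ and $W$. For $k=0$, equation \eqref{sigma} reads $m_0+m_0'=1$. For $k\geq1$, its first difference says that $(m_i,m_i')_{i\geq1}$ is a solution for $k-1$. Its value at $t=0$ says that
\[m_0+m_0'=\sum_{i=1}^k(-1)^{i+1}\left[\binom{m_i+2}{i+1}+\binom{m_i'}{i+1}\right].\]
So $\Sigma$ is finite. Apart from the solution with $Y=\emptyset$, this recursion gives $1$, $3$ and $1+3+7$ solutions for $k=0,1,2$. For $k=3$ it gives
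\[1+(1+3+7)+(7+7+9+13+19+27+37)=131.\]

Setting all $m_i'=0$ leads to $m_i=G_{k-i}-2$, where
\[G_0=3,\qquad G_k=2+\sum_{i=1}^k(-1)^{i+1}\binom{G_{k-i}}{i+1}.\]
We claim that $G_k\geq G_{k-1}^2/3$. This holds for the first values $3,5,11,47$. For $k\geq4$, put $x=G_{k-1}$ and $y=G_{k-2}\geq11$. By induction the terms of the alternating sum do not increase, and $x\geq y^2/3\geq3(1+y)$. Hence
\[G_k\geq\binom x2-\binom y3\geq\frac{x(x-1-y)}2\geq\frac{x^2}3.\]
So the $G_k$ increase, and the $m_i$ above do define an element of $\Sigma$ with $P_W=0$. For $k\geq1$, we may also replace $(m_0,m_0')$ by $(m_0-j,j)$ for any $0\leq j\leq G_k-G_{k-1}$. Therefore $N\geq G_k-G_{k-1}\geq G_k/3\geq(5/3)^{2^{k-1}}$.
\end{proof}

\end{document}
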